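\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limit laws and extremal aging for biased random walk\\on Gaussian free field level sets\\in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

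\begin{abstract}
We show that the biased random walk on a supercritical level set of the Gaussian free field on $\Z^3$ belongs to the extremal class of trapping models, for every bias. At an exponential time of mean $t$, its position divided by a deterministic scale $L(t)$ has an exponential limit law, and we identify $\ln L(t)$ to leading order. Joint limits are given by an inverse extremal process, and the walk exhibits extremal aging. These results also hold at deterministic times outside a set of logarithmic density zero. The main new tool is a law of large numbers that uses the small capacity of the path in place of regeneration times.
\end{abstract}

\section{Introduction}

An external field can slow a random walk down by pushing it into dead ends \cite{BD}. On a supercritical Bernoulli percolation cluster, the resulting trapping times have polynomial tails, and a critical bias separates ballistic from polynomially slow motion \cite{BGP,Sz03,FH}. Croydon, Fribergh and Kumagai \cite{CFK} found a different behaviour on critical Galton-Watson trees. There the tails are slowly varying, and the time needed to reach a given level is essentially the time spent in the deepest trap visited on the way. This leads to an extremal process in the scaling limit, and to extremal aging in the sense of \cite{BG}.

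Our goal is to establish this second behaviour on a supercritical cluster in the Euclidean lattice. The reason to look in three dimensions is a theorem of Fribergh and Popov \cite{FP}. On the random interlacement set in $\Z^3$, whose correlations decay like the inverse of the distance, the biased walk is slower than every power of time. Their work gives neither the scale of the displacement nor a limit law, and it leaves directional transience open. They also point to the difficulty of building regeneration times in such an environment. We answer these questions for the other basic percolation model with this decay of correlations, the level sets of the Gaussian free field. The unbiased walk on these sets is diffusive \cite{PRS,DGRS}. We know of no earlier result for the biased walk on them, and of no limit law for a biased walk on any cluster with such correlations.

\subsection{Biased random walk on level sets}

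Let $\varphi$, with law $\bP$, be the centred Gaussian field on $\Z^3$ whose covariance is the Green function $g$ of simple random walk. There is a critical height $a_*\in(0,\infty)$ below which $\cS:=\{x:\varphi_x\ge a\}$ has an infinite cluster. Fix $a<a_*$ and $\beta>1$. We call the first coordinate $x_1$ the \emph{level} of $x$. Give each edge between neighbours $x,y\in\cS$ the conductance $c(x,y):=\beta^{x_1\vee y_1}$, and let $X$ be the associated discrete-time walk. Its quenched law, started from $x$, is $P_x^\varphi$. The annealed law is
\[\PP:=\int P_0^\varphi\;\bP(d\varphi\mid 0\mbox{ lies in an infinite cluster of }\cS).\]
Define the hitting times and the scale
\[\Delta_l:=\inf\{k:X_k\cdot e_1\ge l\},\qquad L(t):=\min\{l\in\mathbb{N}:\EE e^{-\Delta_l/t}\le e^{-1}\}.\]
The function $L$ is non-decreasing. Our first result describes it, and the hitting times on its scale.

\begin{thm}\label{hit}
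(i) $\PP$-a.s., $X_k\cdot e_1\to\infty$ and $X_k/|X_k|\to e_1$.\\
(ii) As $t\to\infty$,
\[\ln L(t)\sim\frac{\pi(a_*-a)^2}{6\ln\beta}\,\frac{\ln t}{\ln\ln t}.\]
(iii) For every $x>0$, $\EE e^{-\Delta_{xL(t)}/t}\to e^{-x}$ as $t\to\infty$.
\end{thm}

To describe the position of the walk, take a Poisson process of points $(x,v)\in(0,\infty)^2$ with intensity $v^{-2}dx\,dv$. The extremal process $\cM(x)$ is the largest second coordinate among the points with first coordinate at most $x$. Its inverse $\cM^{-1}(\alpha):=\inf\{x:\cM(x)>\alpha\}$ is exponential with mean $\alpha$. Let $\eta_1,\eta_2,\dots$ be mean one exponential variables, independent of each other and of everything else.

\begin{thm}\label{law}
Let $q\ge1$, and let $t_1,\dots,t_q\to\infty$ with $t_{j+1}/t_j\to\infty$ and $L(t_j)/L(t_1)\to\alpha_j<\infty$. Then, in distribution under $\PP$,
\[\left(\frac{X_{\eta_jt_j}}{L(t_1)}\right)_{j\le q}\to\left(\cM^{-1}(\alpha_j)\,e_1\right)_{j\le q}.\]
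In particular, $X_{\eta_1t}/L(t)$ converges in distribution to $\eta_1e_1$ as $t\to\infty$.
\end{thm}

The flat stretches of the limit correspond to stays in a single trap. This is the content of extremal aging.

\begin{thm}\label{aging}
There is a constant $A$ with the following property. If $t_1,t_2$ are as in Theorem \ref{law}, $(\ln t_2)^A\le r$ and $r=o(L(t_1))$, then
\[\PP\left(|X_{\eta_1t_1}-X_{\eta_2t_2}|\le r\right)\to\frac1{\alpha_2}.\]
\end{thm}

At most times, the exponential variables can be removed.

\begin{cor}\label{det}
There is a set $\mathcal{T}\subseteq[1,\infty)$ with $\int_{\mathcal{T}\cap[1,T]}dt/t\sim\ln T$ such that, for every $\lambda>1$, as $t\to\infty$ in $\mathcal{T}$,
\begin{equation}\label{loc}
\PP\Big(\sup_{t/\lambda\le u\le\lambda t}|X_u-X_t|\le(\ln t)^{A+1}\Big)\to1.
\end{equation}
For times in $\mathcal{T}$, Theorems \ref{law} and \ref{aging} hold with every $\eta_j$ replaced by $1$ and $A$ replaced by $A+2$.
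\end{cor}

\begin{rem}
(i) Every value $\alpha_2>1$ occurs in Theorem \ref{aging}. Take $t_1\in\mathcal{T}$, choose $t_2$ where $L$ crosses $\alpha_2L(t_1)$, and use (\ref{nojump}) below.\\
(ii) The set $\mathcal{T}$ is one along which $L(\lambda t)/L(t)\to1$ for all $\lambda>0$. We expect that $L$ is slowly varying, in which case no times need be excluded, but we do not prove this.
\end{rem}

\subsection{Method of proof}

The overall scheme is that of \cite{CFK}. We cut the traps at a critical depth, discard the time spent in the shallow ones, and show that the deep ones are met one at a time. As in that article, it is essential to count only the traps that are visited. A union bound over all traps within a given distance would miss the constant in Theorem \ref{hit}(ii) by a factor of three.

On a tree, independence along the backbone then makes the deep traps Poissonian. Here this step is the main difficulty, since we have neither the regeneration times of \cite{SZ} nor the cone mixing of \cite{CZ}. At distance $r$ beyond a plane, the field behind the plane is felt through a harmonic function of size $r^{-1/2}$. Cancelling this function on a ball of radius comparable to $r$ costs an energy of order one. The walk, however, only inspects a thin set, of capacity $O(r/\ln r)$, so the total cost over the dyadic scales up to $N$ is $o(\ln N)$. Hence whatever the walk can do after one typical past, it can do after any other, at a price that is a small power of $N$. As it has almost $N$ opportunities, it cannot have two different long-run rates of meeting traps. A similar balance of energy and entropy appears for one-dimensional spin systems in \cite{SS}, and for $g$-measures in \cite{JOP}.

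Several other ideas are borrowed. Proposition \ref{box} combines a spectral gap argument in the spirit of \cite{FH} with a renormalisation of the type used in \cite{AP}. The trap in Lemma \ref{plant} is modelled on the finite clusters built in \cite{GRS}, and planting it just ahead of the walk follows \cite{FP}. Lemma \ref{compare} is a path-dependent form of the Gaussian Harnack inequality \cite{Wang}. The covering argument in Section \ref{llnproof} is familiar from proofs of the ergodic theorem \cite{KW}.

\subsection{Article outline and notes}

Section \ref{pathsec} shows that the path of the walk is essentially one-dimensional. Section \ref{trapsec} studies the traps and proves Theorem \ref{hit}(ii). The rest of Theorem \ref{hit} and Theorem \ref{law} are proved in Section \ref{mainsec}, and the aging results in Section \ref{agingsec}. These two sections rely on a law of large numbers, whose proof in Section \ref{llnsec} uses no information about traps.

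We write $|\cdot|$ for the supremum norm, $B(x,r)$ for its balls, and $y^\perp:=(y_2,y_3)$. Integer parts are mostly omitted. Constants $c,C$ may depend on $a$ and $\beta$, and `with high probability' means with probability tending to one. The Dirichlet form of the field is
\[\cE(f,f'):=\frac16\sum_{\{y,z\}}(f(y)-f(z))(f'(y)-f'(z)),\qquad\cE(f):=\cE(f,f),\]
where the sum is over the edges of $\Z^3$. Standard facts about simple random walk and electrical networks \cite{LL,LP} are used without further reference.

\section{The path of the walk}\label{pathsec}

\subsection{Structure of the environment}

Call $x$ \emph{$r$-good} for a set $\cS'$ if two conditions hold. First, $\cS'\cap B(x,r/2)$ contains a connected set $C_x$ of diameter at least $r/10$. Second, any two connected subsets of $\cS'\cap B(x,r)$ of diameter at least $r/10$ are joined in $\cS'\cap B(x,2r)$. If no set is named, then $\cS'=\cS$. When $x$ and $x+e_1$ are $r$-good, $C_x$ and $C_{x+e_1}$ are joined within $B(x,2r)$. Thus a row of good points carries a path, and we refer to this construction as \emph{chaining}.

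Set $\kappa:=\pi(a_*-a)^2/6$. We use four published estimates, with constants depending on the height concerned.
\begin{itemize}
\item[(P1)] For $a'<a_*$, the origin is $r$-good for $\{\varphi\ge a'\}$ with probability at least $1-Ce^{-r^c}$ \cite{DGRS}.
\item[(P2)] For $a'>a_*$, the origin is connected to distance $r$ in $\{\varphi\ge a'\}$ with probability at most $Ce^{-r^c}$ \cite{DGRS}.
\item[(P3)] Each of the following events has probability $\exp(-(\kappa+o(1))r/\ln r)$: the cluster of $0$ in $\cS$ is finite and reaches distance $r$; the set $\cS\cap(B(0,2r)\setminus B(0,r))$ has two distinct clusters crossing the annulus \cite[Section 1]{GRS}.
\item[(P4)] With probability at least $1-Ce^{-cr}$, a path in $\cS$ joins $B(0,r)$ to distance $6r$ from the origin (\cite[Theorem 5.5]{Sz15} together with \cite{DGRS}).
\end{itemize}

We also need a decoupling bound that is useful for rare, non-monotone events.

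\begin{lem}\label{mix}
Let $R$ be large. If the event $E$ is determined by $\varphi$ on $B(x,R^{1/30})$, and $F\in[0,1]$ is determined by $\varphi$ off $B(x,R)$, then
\[\bE(F\one_E)\le2\bP(E)\bE F+e^{-R^{1/5}}.\]
\end{lem}
\begin{proof}
Put $U=B(x,R)$ and $B=B(x,R^{1/30})$. Given the field off $U$, the field on $B$ is Gaussian. Its mean is the harmonic extension $\xi$, and its covariance is the killed Green function $g_U$. As matrices on $B$, we have $\frac12I\le g_U\le g$, and the entries of $g-g_U$, which is the covariance of $\xi$, are at most $C/R$. The ratio of the conditional density to the unconditional one at $v$ is therefore at most
\[\exp\left({\rm tr}(g-g_U)+\xi^Tg^{-1}v\right)\le\exp\left(CR^{1/10}\left(R^{-1}+\max|\xi|\max|v|\right)\right).\]
This is at most $2$ when $\max|\xi|\le R^{-1/4}$ and $\max|v|\le R^{1/8}$. By Gaussian tail bounds, these two conditions hold for $\xi$ and $v=\varphi|_B$ outside an event of probability $e^{-R^{1/5}}$.
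\end{proof}

\subsection{Initial random walk estimates}

Write $\mu(x):=\sum_yc(x,y)$. At a non-isolated site of $\cS$ we have $\beta^{x_1}\le\mu(x)\le6\beta^{x_1+1}$, and each available step has probability at least $(6\beta)^{-1}$. Suppose that a path in $\cS$ with $k$ edges and levels at least $l$ joins $x$ to a set $\Sigma$. By reversibility and Rayleigh's principle, the Green function of $X$ killed on $\Sigma$ satisfies
\begin{equation}\label{green}
G_\Sigma(x,v)\le\mu(v)R_{\rm eff}(x,\Sigma)\le6\beta k\,\beta^{v_1-l}.
\end{equation}

Our first estimate shows that the walk leaves a box of bounded aspect ratio through its front face.

\begin{prop}\label{box}
There is an integer $D\ge4$ such that, with $W_r:=\{y:|y_1|<r,\ |y|<Dr\}$, the following holds with $\bP$-probability at least $1-Ce^{-r^c}$. If the cluster of $0$ has diameter at least $r$, then the walk from $0$ leaves $W_r$ through level $r$ with quenched probability at least $1-\beta^{-r/2}$.
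\end{prop}
\begin{proof}
We find a set of points that every long path meets often, and from which the walk escapes easily.

\emph{Step 1: free points.} Fix a large integer $r_0$, and set $r_k:=r_{k-1}^{400}$. For $k\ge1$, call $x$
\begin{itemize}
\item \emph{$k$-clear} if all points of $B(x,5r_k)$ are $r_{k-1}$-good;
\item \emph{$k$-free} if it is $j$-clear for all $1\le j\le k$;
\item \emph{$k$-fine} if all points of $B(x,r_k)$ are $k$-clear and, when $k\ge2$, at most $r_k^{1/2}$ of them fail to be $(k-1)$-fine.
\end{itemize}
The last property is determined by the field on $B(x,10r_k)$. We claim that the probability $\eps_k$ that it fails is at most $\exp(-r_k^{c_1})$ for some $c_1>0$.

By (P1), the clearness condition fails with probability at most $Cr_k^3\exp(-r_k^{c/400})$. If the other condition fails, then $B(x,r_k)$ contains $q:=\lceil r_k^{1/100}\rceil$ points that are not $(k-1)$-fine, at mutual distances greater than $2r_k^{1/10}$. By Lemma \ref{mix} with $R=r_k^{1/10}$, this has probability at most
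\[(3r_k)^{3q}\left((2\eps_{k-1})^q+2\exp(-r_k^{1/50})\right).\]
The claim follows by induction if $c_1$ is small and $r_0$ is large.

Next, let $x$ be $k$-fine, and consider a simple lattice path from $x$, stopped on first reaching distance $r_k$. Apart from its endpoint, it contains at least $\theta_kr_k$ points that are $k$-free, where $\theta_1=1$ and $\theta_k=\theta_{k-1}(1-r_{k-1}r_k^{-1/2})\ge\frac12$. Indeed, cut the path into successive pieces, each stopped at distance $r_{k-1}$ from its own starting point. There are at least $r_k/r_{k-1}$ complete pieces, and the inductive hypothesis applies to all but $r_k^{1/2}$ of them.

Given a large $r$, choose $k$ with $r_{k+1}\le r<r_{k+2}$. With probability at least $1-Ce^{-r^c}$, all points of $B(0,2Dr)$ are $k$-fine and $r_k$-good. Assume this, and assume that the cluster of $0$ has diameter at least $r$. Let $\mathcal{V}$ be the set of $k$-free points of this cluster in $W_r$.

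\emph{Step 2: visits to free points.} From $y\in\mathcal{V}$, chain along the points $y+le_1$. Use scale $r_0$ for $l\le5r_1$, scale $r_j$ for $5r_j\le l\le5r_{j+1}$ when $1\le j<k$, and scale $r_k$ thereafter. At each change of scale, the end of the path built so far is long enough to be joined to the next chain. This gives a simple path $\omega_y$ in $\cS$ from $y$ to $W_r^c$, all of whose points $z$ satisfy $|z-y|\le z_1-y_1+4r_0$. Hence $\mu(y)\le C\beta^{-|z-y|}c(z,z')$ for each step $(z,z')$ of $\omega_y$. If $f$ vanishes off $W_r$, then the Cauchy-Schwarz inequality gives
\[\mu(y)f(y)^2\le C\sum_{(z,z')\in\omega_y}\beta^{-|z-y|/2}c(z,z')(f(z)-f(z'))^2.\]
Summing over $y$, we obtain
\[\sum_{y\in\mathcal{V}}\mu(y)f(y)^2\le Q\sum_{\{z,z'\}}c(z,z')(f(z)-f(z'))^2,\]
where $Q$ depends on neither $D$ nor $r$.

Let $Tf(x):=\sum_{y\in\mathcal{V}}G_{W_r^c}(x,y)f(y)$. The energy of $Tf$ in the network is $\langle f,Tf\rangle_\mu$, so the last inequality shows that $T$ has norm at most $Q$ on $\ell^2(\mathcal{V},\mu)$. Let $\nu$ be the number of visits to $\mathcal{V}$ before leaving $W_r$. For $x\in\mathcal{V}$,
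\[E_x^\varphi\nu^j\le j!\,T^j1(x)\le j!\,Q^j\left(\mu(\mathcal{V})/\mu(x)\right)^{1/2}.\]
It follows that $E_0^\varphi e^{\nu/2Q}\le C(Dr)^{3/2}\beta^r$, and so $P_0^\varphi(\nu>6Qr\ln\beta)\le\beta^{-r}$ for large $r$.

\emph{Step 3: the exit point.} If the walk leaves $W_r$ sideways, then cutting its loop-erasure into pieces as in Step 1 shows that $\nu\ge Dr/4$. We choose $D>24Q\ln\beta$, so that this has probability at most $\beta^{-r}$. Finally, chaining at scale $r_k$ joins $0$ to $W_r^c$ through levels at least $-2r_k$. By (\ref{green}), the probability of leaving through level $-r$ is at most $Cr^5\beta^{2r_k-r}$.
\end{proof}

From now on $N$ is a large parameter, and a quantity is \emph{negligible} if it is smaller than every negative power of $N$. Set $\rho:=\lceil(\ln N)^A\rceil$, where $A\ge120$ is large enough for the error terms in Lemma \ref{mix} and Proposition \ref{box} at scale $\rho$ to be negligible.

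In estimates at scale $N$, we replace the conditioning event in $\PP$ by the event that $0$ is connected to distance $\rho$. By (P3), this changes probabilities negligibly. The advantage is that the new event is determined by the field on $B(0,\rho)$. Quantities attached to a level that is never reached can be given arbitrary default values.

\begin{lem}\label{tube}
Outside an event of negligible probability, $\Delta_{2N}$ is finite and the following hold up to this time. The level of the walk is never more than $2\rho$ below its running maximum, and any two visited points satisfy
\begin{equation}\label{lip}
|y-z|\le D(|y_1-z_1|+4\rho).
\end{equation}
\end{lem}
\begin{proof}
Apply Proposition \ref{box} with $r=\rho$ at every point of $B(0,N^2)$. Outside an event of negligible probability, for each $j\le2N/\rho$, the walk stays in $X_{\Delta_{j\rho}}+W_\rho$ from time $\Delta_{j\rho}$ until it reaches level $(j+1)\rho$. Both assertions follow.
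\end{proof}

We call the event of Lemma \ref{tube} the \emph{tube event}. By the Borel-Cantelli lemma, it almost surely occurs for all large $N$ of the form $2^j$. In particular, $X_k\cdot e_1\to\infty$. The next lemma shows that the walk has little ability to seek out rare configurations.

\begin{lem}\label{rare}
Let $E$ be determined by $\varphi$ on $B(0,(\ln N)^4)$, and let $E_x$ be its translate by $x$. For each level $l$, the probability that the walk visits, by time $\Delta_{2N}$, a point $x$ at level $l$ for which $E_x$ occurs is at most $C\rho^2\bP(E)$, up to a negligible error.
\end{lem}
\begin{proof}
We may restrict to $|x|\le N^2$. For the at most $C\rho^2$ points with $|x|\le2\rho+1$, use $\PP(E_x)\le C\bP(E)$. For the others, the quenched probability of hitting $B(x,\rho+1)$ by time $\Delta_{2N}$ is determined by the field off $B(x,\rho)$. By Lemma \ref{mix}, their contribution is at most $2\bP(E)$ times the expected number of these balls that are hit, plus a negligible error. On the tube event, at most $C\rho^2$ of them are hit.
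\end{proof}

\section{Traps and the scale of the displacement}\label{trapsec}

In this section we compare the time $t$ with the depth of the deepest visited trap. Fix $\eps\in(0,1)$, and set
\begin{equation}\label{ndef}
n:=\exp\left(\frac{\kappa\ln t}{\ln\beta\,\ln\ln t}\right),\qquad N:=\lceil n^{1+\eps}\rceil.
\end{equation}

\subsection{Time spent away from deep traps}

Call $x$ \emph{$h$-deep} if it is connected in $\cS$ to distance $5h$, but no path in $\cS\cap B(x,5h)$ with levels at least $x_1-h$ joins it to level $x_1+h$.

\begin{lem}\label{deep}
As $h\to\infty$, $\bP(0\mbox{ is $h$-deep})\le\exp(-(\kappa+o(1))h/\ln h)$.
\end{lem}
\begin{proof}
Put $z^j:=(h+j)e_1$ for $0\le j\le h$. By (P3) and (P4), outside an event of the stated probability, two things hold for every $j$. The annulus $B(z^j,2h)\setminus B(z^j,h)$ has at most one crossing cluster, and a path $\omega_j$ in $\cS$ runs from $B(z^j,h/2)$ to distance $3h$ from $z^j$.

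Both $\omega_j$ and $\omega_{j+1}$ cross the annulus around $z^{j+1}$, so their starting points are joined within $B(z^{j+1},2h)$. Likewise, if $0$ is connected to distance $5h$, then it is joined to the start of $\omega_0$ within $B(z^0,2h)$. All these boxes lie in $B(0,5h)\cap\{y_1\ge-h\}$, and $\omega_h$ starts above level $h$.
\end{proof}

Our critical depth is $h_-:=\lfloor\log_\beta(tN^{-50})\rfloor$. It is asymptotic to $\log_\beta t$, which has order $\ln N\ln\ln N$. Call $x$ \emph{slow} if $B(x,h_-^3)$ contains an $h_-$-deep point. This property is determined by the field on $B(x,(\ln N)^4)$, and Lemma \ref{deep} gives
\begin{equation}\label{pbar}
\bar p:=\bP(0\mbox{ is slow})\le n^{-1+o(1)}.
\end{equation}

\begin{lem}\label{shallow}
With probability $1-O(N^{-30})$, the time spent before $\Delta_{2N}$ at points that are not slow is at most $tN^{-4}$.
\end{lem}
\begin{proof}
Write $h=h_-$. Outside an event of negligible probability, no point of $B(0,N^3)$ is $h^2$-deep. Let $x\in B(0,N^2)$ belong to the cluster of $0$, lie below level $2N$, and not be slow. Concatenating $h$ paths joins $x$ to level $x_1+h^2$ through levels at least $x_1-h$. We can then advance to level $2N$ in steps of $h^2$, without going below level $x_1$ or leaving $B(0,N^3)$.

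By (\ref{green}), the quenched expected number of visits to $x$ before $\Delta_{2N}$ is at most $CN^9\beta^h$. The sum over $x$ is at most $CtN^{-35}$, so Markov's inequality and Lemma \ref{tube} complete the proof.
\end{proof}

\subsection{Finding a deep trap}

Call $z\in\cS$ \emph{$h$-trapped} if its component in $\cS\cap\{y_1>z_1-h\}$ lies in $B(z,h)$. Let $\Theta$ be the quenched probability that the walk from $0$ hits an $h$-trapped point before leaving $B(0,3h)$. We now create such a point without altering the field behind the walk.

\begin{lem}\label{plant}
Let $\kappa'>\kappa$. For large $h$, there is an event $\mathcal{G}$, determined by $\varphi$ on $B(0,4h)$ and of probability at least $1-e^{-h^c}$, such that
\[\bE(F\Theta)\ge e^{-\kappa'h/\ln h}\,\bE(F\one_{\mathcal{G}})\]
whenever $F\ge0$ is determined by $\varphi$ on $\{y_1\le0\}$ and vanishes unless $0$ is connected to distance $h$.
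\end{lem}
\begin{proof}
We lower the field so that a thin core stays supercritical, while a shell around it becomes subcritical. Let $\theta:=a_*-a$, take $\delta>0$ small, and put $\ell:=\lceil h^{1-\delta}\rceil$ and $r:=\lceil h^{\delta/4}\rceil$.

Write $\|y^\perp\|_2\vee1=h^s$. Let $u_1$ equal $1$ for $s\le3\delta$ and $0$ for $s\ge1-\delta$. Let $u_2$ equal $1$ for $s\le\delta$ and $0$ for $s\ge2\delta$. Both are affine in $s$ in between. As functions of $y_1$, let $\chi_1$ equal $1$ on $[2\ell,h+7\ell]$ and $0$ off $[\ell,h+8\ell]$, and let $\chi_2$ equal $1$ on $[2\ell,h+4\ell]$ and $0$ off $[\ell,h+5\ell]$, again with affine interpolation. Set
\[f:=(\theta+\delta)\chi_1u_1-2\delta\chi_2u_2.\]
Then $f\le\theta-\delta$ on the core $\{\|y^\perp\|_2\le h^\delta,\ y_1\le h+4\ell\}$, and $f=\theta+\delta$ on the shell
\[\{2\ell\le y_1\le h+7\ell,\ \|y^\perp\|_2\le h^{3\delta}\}\cap\left(\{\|y^\perp\|_2\ge h^{2\delta}\}\cup\{y_1\ge h+5\ell\}\right).\]
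Edges parallel to $e_1$ contribute $O(h^{1-\delta})$ to the energies. The other edges give
\[\cE(\chi_1u_1)\sim\frac{\pi h}{3(1-4\delta)\ln h},\qquad\cE(\chi_2u_2)\sim\frac{\pi h}{3\delta\ln h}.\]
Hence $\frac12\cE(f)\le(\kappa+C\sqrt\delta)h/\ln h$ for large $h$.

Let $\mathcal{G}$ be the event that
\begin{itemize}
\item $0$ is $r$-good, and $je_1$ is $r$-good for $\{\varphi\ge a_*-\delta\}$ for all $0\le j\le h+3\ell$;
\item no point of $B(0,3h)$ is connected to distance $r$ in $\{\varphi\ge a_*+\delta\}$;
\item $\cE(f,\varphi)\ge-\delta h/\ln h$.
\end{itemize}
It has the required probability by (P1), (P2), and the fact that $\cE(f,\varphi)$ is centred Gaussian with variance $\cE(f)$. Since $f=0$ on $\{y_1\le0\}$, the Cameron-Martin formula gives
\[\bE(F\Theta)=\bE\left(F\,\Theta(\varphi-f)\,e^{\cE(f,\varphi)-\cE(f)/2}\right).\]
It therefore suffices to show that $\Theta(\varphi-f)\ge\exp(-Ch^{1-\delta/2})$ on $\mathcal{G}\cap\{F>0\}$.

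Work in $\cS':=\{\varphi-f\ge a\}$. The chain in $\{\varphi\ge a_*-\delta\}$ along the axis lies in the core, and so in $\cS'$. The origin is joined to it in $\cS'$, because $f=0$ on $B(0,2r)$. Thus a path of length at most $C\ell r^2$ joins $0$ to a point $y\in B(4\ell e_1,r)$. A further path, with levels at least $3\ell$, joins $y$ to a point $z$ of the core at level $h+2\ell$.

Let $\mathcal{C}$ be the component of $z$ in $\cS'\cap\{v_1>2\ell\}$. We claim that $\mathcal{C}$ lies in $\{v_1<h+6\ell,\ \|v^\perp\|_2<2h^{2\delta}\}$. Otherwise, let $v$ be the first point outside this set on a path in $\mathcal{C}$ from $z$. Then $B(v,r)\cap\{v_1>2\ell\}$ lies in the shell. So $v$ is connected to distance $r$ in $\{\varphi\ge a_*+\delta\}$, which $\mathcal{G}$ forbids. In particular, $z$ is $h$-trapped.

The walk follows the path to $y$ with probability at least $(6\beta)^{-C\ell r^2}$. By (\ref{green}), it then leaves $\mathcal{C}$ before hitting $z$ with probability at most $Ch^5\beta^{-\ell}$. This gives the desired bound.
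\end{proof}

\begin{proof}[Proof of Theorem \ref{hit}(ii)]
By Lemmas \ref{tube} and \ref{rare} and (\ref{pbar}), with high probability no slow point is visited before level $n^{1-\eps}$. So Lemma \ref{shallow} yields
\begin{equation}\label{early}
\PP\left(\Delta_{n^{1-\eps}}\le tN^{-4}\right)\to1,
\end{equation}
and hence $L(t)\ge n^{1-\eps}$ for large $t$.

For the other bound, take $h:=\lceil(1+\eps/2)\log_\beta t\rceil$. Choose $\kappa'>\kappa$ so that $p:=e^{-\kappa'h/\ln h}\ge n^{-1-3\eps/4}$ for large $t$. Consider the levels $l\in10h\Z\cap[N/2,N-10h]$, of which there are at least $N/30h$. Let $S_l$ be the event that, after time $\Delta_l$, the walk hits an $h$-trapped point before leaving $B(X_{\Delta_l},3h)$.

The quenched probability that $X_{\Delta_l}=x$ and that no earlier $S_{l'}$ occurs is determined by the field on $\{y_1\le l\}$. Apply Lemma \ref{plant} at $x$, and sum over $x$ and $l$, to obtain
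\[1\ge\sum_l\PP(S_l\mbox{ is the first to occur})\ge p\sum_l\PP(\mbox{no earlier }S_{l'}\mbox{ occurs, and }\mathcal{G}\mbox{ holds at }X_{\Delta_l}).\]
By Lemma \ref{rare}, with high probability $\mathcal{G}$ holds at half or more of the points $X_{\Delta_l}$. So the probability that no $S_l$ occurs is at most $60h/(pN)+o(1)$, which tends to zero.

To proceed to level $N$ from the $h$-trapped point $z$ so found, the walk must visit one of at most $Ch^2$ points $v$ at level $z_1-h$. By reversibility, $P_z^\varphi(X_k=v)\le\mu(v)/\mu(z)\le C\beta^{-h}$ for all $k$. Hence $\Delta_N/t\to\infty$ in probability, and $L(t)\le N$ for large $t$. As $\eps$ was arbitrary, $\ln L(t)\sim\ln n$.
\end{proof}

\section{Proof of the limit theorems}\label{mainsec}

We now divide the path into blocks of $m$ levels, and show that long delays occur along it at a deterministic rate. Let $Y_i:=X_{\Delta_{im}}$. Let $\cF_i$ be generated by the field on $\{y_1\le im\}$ and the walk up to time $\Delta_{im}$. \emph{Block $i$} is the time interval $[\Delta_{im},\Delta_{(i+1)m})$.

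For $y_1\ge0$, let $\xi^x(y)$ be the conditional mean of $\varphi_{x+y}$ given the field on $\{z_1\le x_1\}$. It is the average of $\varphi$ under the hitting distribution of the plane $\{z_1=x_1\}$ by simple random walk from $x+y$. Set $\xi_i:=\xi^{Y_i}$, and assume $m\ge\rho$ and $i\ge1$. Given $\cF_i$, the field $\varphi_{Y_i+\cdot}$ on $H:=\{y_1\ge1\}$ has the law of $\psi+\xi_i$, where $\psi$ is the free field on $H$ with zero boundary values.

The following law of large numbers is proved in Section \ref{llnsec}. Its polynomial error term is what allows us to apply it to rare events.

\begin{prop}\label{lln}
There is a $\gamma\in(0,10^{-3}]$ such that the following holds for all large $N$ and all $\rho^3\le m\le w\le N^\gamma$. Let $\Psi$ be any measurable function with values in $[0,1]$, and set
\[Z_i:=\Psi\left(Y_i-Y_{i-1},\ (\varphi_{Y_i+y})_{|y|\le w,\,y_1\le0}\right).\]
Then there is a deterministic $b\in[0,1]$ such that, with probability at least $1-N^{-\gamma}$,
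\[\max_{j\le N/m}\Big|\sum_{i=1}^j(Z_i-b)\Big|\le\frac{N^{1-\gamma}}m.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{hit}(i)]
Take $m=w=\lceil N^{\gamma/2}\rceil$ and $Z_i=\frac12+(Y_i-Y_{i-1})\cdot e_2/(4Dm)$, truncated to $[0,1]$. On the tube event the truncation has no effect. So there is a deterministic $v$ such that, with probability at least $1-2N^{-\gamma}$, we have $|Y_j\cdot e_2-vj|\le4DN^{1-\gamma}$ for all $j\le N/m$. By reflection symmetry the same is true of $-v$, and so $|v|j\le4DN^{1-\gamma}$ for these $j$. Treating $e_3$ in the same way and using (\ref{lip}), we obtain
\begin{equation}\label{lateral}
\PP\Big(\max_{k\le\Delta_N}|X_k^\perp|>CN^{1-\gamma}\Big)\le CN^{-\gamma}.
\end{equation}
Now apply the Borel-Cantelli lemma along $N=2^j$, together with Lemma \ref{tube}.
\end{proof}

For the rest of this section and the next, use (\ref{ndef}) with $\eps:=\gamma/400$, and set $m:=\lceil n^{4\eps}\rceil$ and $w:=m^{10}$. By Theorem \ref{hit}(ii), both $N^{1-\gamma}/L(t)$ and $L(t)/N$ tend to zero.

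Let $\sigma_i$ be the time that the walk takes, after $\Delta_{im}$, to leave $Y_i+\{y:|y|<2Dm,\ y_1<m\}$. On the tube event, this is the duration of block $i$ for every $i\le N/m$. By (\ref{early}), block $0$ can be ignored. Define
\[\phi_u(s):=1-e^{-s/u},\qquad p_i(u):=\EE(\phi_u(\sigma_i)\mid\cF_i).\]

\begin{lem}\label{isolated}
With high probability, the following holds for every $1\le i\le N/m$. The slow points visited during block $i$ have levels greater than $im+2\rho$, and lie within distance $2\rho$ of each other.
\end{lem}
\begin{proof}
By Lemmas \ref{tube} and \ref{rare}, the probabilities that the first assertion fails sum over $i$ to at most $CN\rho^3\bar p/m+o(1)=o(1)$. Two applications of Lemma \ref{mix} bound the probability that $B(Y_i,2Dm)$ contains two slow points above level $im+2\rho$ that are more than $2\rho$ apart. The bound is $Cm^6\bar p^2$, up to a negligible error, and $Nm^5\bar p^2\to0$.
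\end{proof}

\begin{lem}\label{rate}
Suppose that $u=u(t)\ge t/2$ and $L(u)=O(L(t))$. There is a deterministic $b(u)\sim1/L(u)$ such that, in probability,
\begin{equation}\label{linear}
\max_{1\le i\le N/m}p_i(u)\to0,\qquad\max_{j\le N/m}\Big|\sum_{i=1}^jp_i(u)-b(u)jm\Big|\to0.
\end{equation}
\end{lem}
\begin{proof}
Write $p_i=p_i(u)$ and $p_*:=m^4/n$. We first show that $p_i$ can be truncated at $p_*$. By Lemma \ref{shallow} and the first estimate in the proof of Lemma \ref{isolated}, for every $\Gamma\in\cF_i$,
\[\EE(p_i\one_\Gamma)\le\PP\left(\Gamma,\ B(Y_i,2Dm)\mbox{ contains a slow point above level }im+2\rho\right)+\delta_i,\]
where $\sum_{i\le N/m}\delta_i\to0$. Split according to the value of $Y_i$ and apply Lemma \ref{mix}. Up to a negligible error, the probability on the right is at most $Cm^3\bar p\,\PP(\Gamma)\le\frac12p_*\PP(\Gamma)$. Taking $\Gamma=\{p_i>p_*\}$ gives
\begin{equation}\label{trunc}
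\sum_{i\le N/m}\EE\left(p_i\one_{\{p_i>p_*\}}\right)\to0.
\end{equation}

Next, we remove the dependence on distant parts of the field. The quenched mean of $\phi_u(\sigma_i)$ given $Y_i$ is a function of the field on $B(Y_i,2Dm)$. We obtain $p_i$ by putting $\psi+\xi_i$ on the forward half of this box and averaging over $\psi$. Define $\tilde p_i$ in the same way, using the harmonic extension $\tilde\xi_i$ in which the boundary values outside $B(Y_i,w)$ are replaced by zero.

For deterministic $x$ and $y\in B(0,2Dm)\cap H$, the corresponding difference $\xi^x(y)-\tilde\xi^x(y)$ has standard deviation at most $Cm/w$. So, outside an event of negligible probability, $|\xi_i-\tilde\xi_i|\le m^{-8}$ on this set for all $i\le N/m$. The restriction of the difference to this set then has energy at most $Cm^{-13}$. By the Cameron-Martin formula, $|p_i-\tilde p_i|\le m^{-5}\tilde p_i+e^{-m}$. Together with (\ref{trunc}), this shows that $\sum_{i\le N/m}|p_i-\tilde p_i\wedge p_*|\to0$ in probability.

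Proposition \ref{lln} applies to $Z_i=(\tilde p_i\wedge p_*)/p_*$, and $p_*N^{1-\gamma}/m\to0$. This proves (\ref{linear}) for some $b(u)\le p_*/m$.

To identify $b(u)$, we use the following fact. If $U_i\in[0,1]$ is $\cF_{i+1}$-measurable and $f_i:=\EE(U_i\mid\cF_i)$, then
\begin{equation}\label{mart}
\max_if_i\to0\mbox{ and }\sum_if_i\to\lambda<\infty\mbox{ in probability}\quad\Longrightarrow\quad\EE\prod_i(1-U_i)\to e^{-\lambda}.
\end{equation}
Indeed, the martingale $\prod(1-U_i)/(1-f_i)$ is bounded if it is stopped just before $\sum f_i$ exceeds $\lambda+1$ or some $f_i$ exceeds $\frac12$. Since $b(u)m\to0$, it follows that
\begin{equation}\label{laplace}
\EE e^{-\Delta_l/u}\to e^{-\lambda}\qquad\mbox{whenever }l\le N/2\mbox{ and }b(u)l\to\lambda.
\end{equation}
This also holds along subsequences. As $L(u)=o(N)$, the definition of $L$ now forces every limit point of $b(u)L(u)$ to equal one.
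\end{proof}

Theorem \ref{hit}(iii) is (\ref{laplace}) with $u=t$. For $\lambda\ge1$, Jensen's inequality gives $\EE e^{-\Delta_l/\lambda t}\le(\EE e^{-\Delta_l/t})^{1/\lambda}$, and so we also obtain
\begin{equation}\label{nojump}
\limsup_{t\to\infty}\frac{L(\lambda t)}{L(t)}\le\lambda.
\end{equation}
In particular, $u\sim u'$ implies $L(u)\sim L(u')$.

\begin{proof}[Proof of Theorem \ref{law}]
Take $t=t_1$ and $L=L(t_1)$. For $x_1,\dots,x_q>0$,
\[\PP\left(\Delta_{x_jL}\le\eta_jt_j\mbox{ for all }j\right)=\EE\exp\Big(-\sum_j\Delta_{x_jL}/t_j\Big).\]
After rounding the levels to multiples of $m$, block $i$ appears in the exponent with coefficient $1/u:=\sum_{j:x_jL>im}1/t_j$. Here $u\sim t_j$ for the smallest index $j$ in the sum, so $b(u)L\to1/\alpha_j$. By Lemma \ref{rate} and (\ref{mart}), the probability converges to
\[\exp\left(-\int_0^\infty\max\{1/\alpha_j:x_j>x\}\,dx\right),\]
where $\max\emptyset=0$. This is the probability that $\cM(x_j)\le\alpha_j$ for all $j$. So the maximal levels reached by the times $\eta_jt_j$, divided by $L$, converge jointly to $(\cM^{-1}(\alpha_j))_{j\le q}$. Lemma \ref{tube} and (\ref{lateral}) transfer this to the positions.
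\end{proof}

\section{Extremal aging}\label{agingsec}

It remains to check that two observations of the walk in the same block find it in the same trap.

\begin{proof}[Proof of Theorem \ref{aging}]
The event $\cM^{-1}(1)=\cM^{-1}(\alpha_2)$ has probability $1/\alpha_2$. So the upper bound follows from Theorem \ref{law} and the portmanteau theorem.

For the lower bound, take $t=t_1$ and $L=L(t_1)$, and put $\tau_j:=\eta_jt_j$ and $1/u:=1/t_1+1/t_2$. Then $L(u)\sim L$. Let $I$ be the block containing $\tau_1\wedge\tau_2$. By Theorem \ref{hit}(iii), $Im/L$ converges in distribution to $\eta_1$. We have $\phi_{t_1}\phi_{t_2}=\phi_{t_1}+\phi_{t_2}-\phi_u$. By lack of memory, the probability that $\tau_1$ and $\tau_2$ fall in a common block $1\le i\le xL/m$ is, up to a negligible error,
\[\EE\sum_{1\le i\le I\wedge(xL/m)}\left(p_i(t_1)+p_i(t_2)-p_i(u)\right).\]
The sum is non-negative, and by Lemma \ref{rate} it converges in distribution to $(\eta_1\wedge x)/\alpha_2$. Apply Fatou's lemma and let $x\to\infty$. This shows that the two times share a block $1\le i\le N/m$ with probability at least $1/\alpha_2-o(1)$.

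The densities of $\tau_1$ and $\tau_2$ are at most $1/t$. So, by Lemma \ref{shallow}, both $X_{\tau_1}$ and $X_{\tau_2}$ are slow with high probability. If they share a block, then Lemma \ref{isolated} places them within distance $2\rho\le(\ln t_2)^A$ of each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
For fixed $k$, monotonicity and Theorem \ref{hit}(ii) give
\[\int_0^S\ln\frac{L(e^{s+k})}{L(e^{s-k})}\,ds\le2k\ln L(e^{S+k})=o(S).\]
A diagonal argument yields a set $\mathcal{T}$ of logarithmic density one and a function $\Lambda(t)\to\infty$ such that $L(t\Lambda)/L(t/\Lambda)\to1$ along $\mathcal{T}$. We may assume that $\Lambda\le\ln t$.

Apply Theorem \ref{aging} to $t/\Lambda$ and $t\Lambda$. With high probability, the positions at times $\eta_1t/\Lambda$ and $\eta_2t\Lambda$ are within $C(\ln t)^A$ of each other. By Lemma \ref{tube}, so are all the positions in between, after increasing $C$. This proves (\ref{loc}). In particular, $|X_{\eta_1t}-X_t|\le(\ln t)^{A+1}$ with high probability along $\mathcal{T}$, which gives the remaining assertions.
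\end{proof}

\section{A law of large numbers along the path}\label{llnsec}

In this section we prove Proposition \ref{lln}, using only Section \ref{pathsec} and the notation introduced before its statement. Set $J:=\lfloor N^{1/2}\rfloor$ and $M:=\lceil N^{0.02}\rceil$. Since $\gamma\le10^{-3}$, we have $M\ge w^2$ and $(M+2J)m\le N$.

\subsection{Changing the past}

Call a lattice path from $2e_1$ \emph{straight} if it stays in $\{y_1\ge2\}$ and any two of its points satisfy
\begin{equation}\label{straight}
|y-z|\le K\left(|y_1-z_1|+\sqrt{y_1\vee z_1}\right).
\end{equation}
The constant $K$ is fixed by the following lemma.

\begin{lem}\label{positive}
There is a $K\ge4D$ such that, with positive probability over the field and the walk from $2e_1$, both $e_1$ and $2e_1$ lie in $\cS$, the whole trajectory is straight, and its level tends to infinity.
\end{lem}
\begin{proof}
Almost surely, the tube event holds for all large dyadic $N$. So the walk from $0$ attains its minimal level at some point $v$, and its subsequent trajectory, translated by $2e_1-v$, is straight for some finite $K$. Countable additivity, the Markov property and translation invariance give the claim, apart from the condition $e_1\in\cS$.

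Adding a large constant to $\varphi_{e_1}$ produces an equivalent law, and ensures this condition with probability close to one. Opening $e_1$ only reduces the probability of such a trajectory at its finitely many visits to $2e_1$, by a factor of at most two each time.
\end{proof}

A \emph{run} is a straight path $\omega$ stopped on first reaching level $Jm$. Put $V(\omega):=\bigcup_{y\in\omega}B(y,\sqrt{y_1})$. This is a subset of $H$ containing all neighbours of points of $\omega$.

For a function $\xi$ on $\{y_1\ge0\}$ that is harmonic on $H$, consider the field $\psi+\xi$ on $H$ and the walk from $2e_1$. Let $\QQ^\xi$ be their joint law, restricted to the event that $e_1,2e_1\in\cS$ and that the walk performs a run. Its total mass is at most one. Call an event \emph{visible} if, for each run $\omega$, it is determined by the field on $V(\omega)$. Finally, define
\[\cH(\xi):=\sum_{r=1,2,4,\dots;\ r\le N}\frac r{\ln2r}\max_{U_r}\xi^2,\qquad U_r:=\{y:\lfloor r/2\rfloor\le y_1\le4r,\ |y|\le20Kr\}.\]
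The logarithm in the denominator is the gain on which the whole argument rests.

\begin{lem}\label{compare}
There is a constant $C_1$ such that, for all such $\xi,\xi'$ and every visible event $E$,
\[\QQ^\xi(E)^2\le e^{C_1(\cH(\xi)+\cH(\xi'))}\,\QQ^{\xi'}(E).\]
\end{lem}
\begin{proof}
Fix a run $\omega$. Write $V=V(\omega)$ and $V_r:=V\cap\{r\le y_1<2r\}$. By (\ref{straight}), $V_r\subseteq B(0,12Kr)$. Let $\chi_r$ be the equilibrium potential of $V_r$ for simple random walk killed on the inner boundary of $U_r$, and let $g_r$ be the Green function of this killed walk. We claim that
\begin{equation}\label{cap}
\cE(\chi_r)\le\frac{Cr}{\ln2r}.
\end{equation}
This is clear for $r=1$. For $r\ge2$, extend $\omega$ by a ray in direction $e_1$, and let $z^l$ be its first point at level $l$. By (\ref{straight}), every $v\in V_r$ satisfies
\[\sum_{l=r}^{2r-1}g_r(v,z^l)\ge c\sum_{l=r}^{2r-1}\frac1{|v_1-l|+\sqrt r}\ge c\ln2r.\]
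Integrate this against the equilibrium measure of $V_r$, whose mass is $\cE(\chi_r)$. The left-hand side becomes $\sum_l\chi_r(z^l)\le r$, which proves (\ref{cap}).

Let $\zeta:=\xi-\xi'$ and $\chi:=\max_r\chi_r$. Then $\chi=1$ on $V$, and $\zeta$ is harmonic on the support of $\chi$. Thus $\cE(\zeta,\zeta\chi^2)=0$, and so
\[\cE(\zeta\chi)=\frac16\sum_{\{y,z\}}\zeta(y)\zeta(z)(\chi(y)-\chi(z))^2\le\sum_r\cE(\chi_r)\max_{U_r}\zeta^2\le C_1(\cH(\xi)+\cH(\xi'))=:\mathcal{K}.\]
Let $\Sigma$ be the covariance matrix of $\psi$ on $V$. The quantity $\zeta^T\Sigma^{-1}\zeta$ is the least energy of a function that equals $\zeta$ on $V$ and vanishes off $H$, so it is at most $\mathcal{K}$. The densities $q_\xi$ of $\psi+\xi$ on $V$ therefore satisfy
\[q_\xi^2=e^{\zeta^T\Sigma^{-1}\zeta}\,q_{\xi'}\,q_{2\xi-\xi'}\le e^{\mathcal{K}}q_{\xi'}\,q_{2\xi-\xi'}.\]
Both $E$ and the quenched probability of following $\omega$ are determined by the field on $V$. Integrating over this field, summing over $\omega$, and applying the Cauchy-Schwarz inequality yields $\QQ^\xi(E)^2\le e^{\mathcal{K}}\QQ^{\xi'}(E)\QQ^{2\xi-\xi'}(E)$. The last factor is at most one.
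\end{proof}

Call $\xi$ \emph{tame} if $C_1\cH(\xi)\le0.005\ln N$. For tame $\xi,\xi'$ and visible $E$, Lemma \ref{compare} reads
\begin{equation}\label{transfer}
\QQ^{\xi'}(E)\ge N^{-0.01}\,\QQ^\xi(E)^2.
\end{equation}

\begin{lem}\label{tame}
There is a $c_2\in(0,0.01]$ such that, for large $N$ and all $1\le i\le2N/m$, $\PP(\xi_i\mbox{ is not tame})\le N^{-c_2}$. The same bound holds for $\xi^0$ under $\bP$.
\end{lem}
\begin{proof}
For deterministic $x$, let $\Xi^x$ be the sum of $\xi^x(y)^2/y_1^2$ over the cone $\{1\le y_1\le5N,\ |y|\le84Ky_1\}$. The mean value inequality gives
\[\sum_{r\ge16}r\max_{U_r}(\xi^x)^2\le C\,\Xi^x.\]
Since $\bE\xi^x(y)^2\le C/y_1$, we have $\bE\Xi^x\le C\ln N$. The covariance of $\xi^x$ is dominated by $g$ as a quadratic form. Hardy's inequality $\sum_yf(y)^2/(1+|y|)^2\le C\cE(f)$ therefore shows that the covariance of the vector $(\xi^x(y)/y_1)$ on the cone has bounded operator norm. By Gaussian concentration, $\Xi^x\le C\ln N$ for all $|x|\le N^2$, with probability at least $1-N^{-1}$. We can thus fix a constant $r_*$ so that, on this event, the scales $r\ge r_*$ contribute at most $0.002\ln N$ to $C_1\cH(\xi^x)$.

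Now let $r<r_*$ and $y\in U_r$. The part of $\xi^x(y)$ that comes from outside $B(x,\ln N)$ has standard deviation at most $C/\ln N$. So, outside an event of negligible probability,
\[|\xi^x(y)|\le1+\max_{B(x,\ln N)}|\varphi|\]
for all such $y$ and all $|x|\le N^2$. It follows that $\xi^x$ is tame if this maximum is at most $\delta\sqrt{\ln N}$, for a small constant $\delta$. This local condition fails with probability at most $N^{-c}$, and Lemma \ref{rare} completes the proof.
\end{proof}

Let $\cR_i$ be the event that $\xi_i$ is tame, and that after time $\Delta_{im}$ the walk takes two steps in direction $e_1$ and then performs a run, as seen from $Y_i$. For visible $E$, let $E_i\subseteq\cR_i$ be the event that $E$ also holds for this run and the field seen from $Y_i$. Only the first two steps depend on the field behind $Y_i$ other than through $\xi_i$. So, when $\xi_i$ is tame,
\begin{equation}\label{cond}
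(6\beta)^{-2}\QQ^{\xi_i}(E)\le\PP(E_i\mid\cF_i)\le\QQ^{\xi_i}(E).
\end{equation}

\begin{lem}\label{restart}
For each $1\le i\le N/m$, the probability that no $\cR_l$ with $i\le l<i+M$ occurs is at most $3N^{-c_2}$.
\end{lem}
\begin{proof}
By Lemmas \ref{positive} and \ref{tame}, the mass of $\QQ^\xi$ is at least $c$ for some tame $\xi$. By (\ref{transfer}), it is at least $cN^{-0.01}$ for every tame $\xi$.

Define $\cR_l'\in\cF_{l+1}$ like $\cR_l$, but with straightness required only up to time $\Delta_{(l+1)m}$. On the tube event, $\cR_l'$ implies $\cR_l$. Indeed, after that time the walk stays at least $m-2\rho\ge\rho^2$ levels above $Y_l$, and (\ref{lip}) implies (\ref{straight}) whenever $y_1\vee z_1\ge\rho^2$.

By Lemma \ref{tame}, at least $M/2$ of the $\xi_l$ are tame, except with probability $2N^{-c_2}$. By (\ref{cond}), the probability that there are $M/2$ tame indices and $\cR_l'$ fails at all of them is at most $(1-cN^{-0.01})^{M/2}$, which is negligible.
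\end{proof}

\subsection{Proof of the law of large numbers}\label{llnproof}

\begin{proof}[Proof of Proposition \ref{lln}]
For $b\ge0$, define
\[\mathcal{A}_i(b):=\Big\{\sum_{k=i+1}^{i+j}(Z_k-b)\ge0\mbox{ for all }1\le j\le2J\Big\}.\]
Call $b$ \emph{attainable} if $\PP(\mathcal{A}_i(b))\ge N^{-c_2/2}$ for some $1\le i\le N/m$. The attainable values form an interval with endpoints $0$ and some $b_*\le1$. We show that a value that is not attainable bounds the averages from above, and that an attainable value bounds them from below.

\emph{Suppose $b$ is not attainable.} Move through the indices as follows, starting from $i=1$. If $\mathcal{A}_i(b)$ fails, jump to the first index at which the corresponding partial sum is negative. Otherwise move to $i+1$. This shows that
\[\max_{j\le N/m}\sum_{k=1}^j(Z_k-b)\le1+2J+\#\{i\le N/m:\mathcal{A}_i(b)\mbox{ occurs}\}.\]
By Markov's inequality, the right-hand side is at most $2N^{1-c_2/4}/m$, with probability at least $1-N^{-c_2/4}$.

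\emph{Suppose $b$ is attainable,} with corresponding index $i$. By Lemma \ref{restart}, there is an $l\in[i,i+M)$ such that
\[\PP(\mathcal{A}_i(b)\cap\cR_l)\ge\frac{N^{-c_2/2}}{2M}\ge N^{-0.03}.\]
Let $E$ be the event that a run satisfies
\[\sum_{M<k\le j}(Z_k-b)\ge-2M\qquad\mbox{for all }j\le J,\]
where the $Z_k$ are computed along the run. This event is visible, because $\sqrt{km}\ge w$ for $k>M$. Moreover, $\mathcal{A}_i(b)\cap\cR_l\subseteq E_l$, since at most $2M$ terms separate $i$ from $l+M$. By (\ref{cond}), $\QQ^\xi(E)\ge N^{-0.03}$ for some tame $\xi$. By (\ref{transfer}), $\QQ^\xi(E)\ge N^{-0.07}$ for every tame $\xi$. Using (\ref{cond}) again, we find that for every $i$, when $\xi_i$ is tame,
\begin{equation}\label{trial}
\PP\Big(\sum_{k=i+1}^{i+j}(Z_k-b)\ge-3M\mbox{ for all }j\le J\ \Big|\ \cF_i\Big)\ge cN^{-0.07}.
\end{equation}

We now move through the indices in a different way, again starting from $i=1$. If $\xi_i$ is not tame, move to $i+1$. If it is tame, begin a trial, which ends when the partial sum in (\ref{trial}) first falls below $-3M$, or after $J$ steps. Since $Z_k$ is $\cF_k$-measurable, the trials begin at stopping times.

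Among the trials begun by index $N/m$, at most $N/J+1$ have full length. So (\ref{trial}) bounds the expected number of these trials by $CN^{0.57}$. Within a trial the sum falls by at most $3M+1$, and at an index that is not tame it falls by at most one. By Lemma \ref{tame},
\[\EE\max_{0\le j\le N/m}\sum_{k=1}^j(b-Z_k)\le1+CN^{0.59}+\frac{N^{1-c_2}}m\le\frac{2N^{1-c_2}}m.\]
Hence this maximum is at most $2N^{1-c_2/4}/m$, with probability at least $1-N^{-c_2/4}$.

Applying the two cases to $b_*+1/N$ and $(b_*-1/N)\vee0$ proves the proposition, with $b=b_*$ and $\gamma=c_2/10$.
\end{proof}

\end{document}
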